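# $x$-Dependent Polarized Parton Distributions That Stay Positive Beyond Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct factorization schemes in which every order of the helicity splitting functions is non-negative for $0<x<1$. In these schemes the bounds $|\Delta q|\le q$ and $|\Delta G|\le G$, imposed at one scale, hold at every higher scale and for any value of the coupling. The momentum sum rule, the valence numbers and all polarized first moments are those of $\overline{\rm MS}$, and no spurious small-$x$ powers arise. The result is unconditional through NNLO and holds at every further order that has the usual endpoint structure. A variant also guarantees $|g_1|\le F_1$. We prove that NLO evolution in $\overline{\rm MS}$ itself does not preserve the bounds.

## I. Introduction

Polarized parton distributions are now extracted at next-to-next-to-leading order (NNLO) [1–4], and positivity is an important constraint on them, particularly on the gluon [5]. Gordon, Goshtasbpour and Ramsey (GGR) [6] built flavor-separated distributions by requiring positivity at an input scale $Q_0^2$ and fixing the first moments from data. They relied on NLO evolution to carry the bound to other scales. For upward evolution this is a theorem at leading order (LO). Beyond LO it depends on the factorization scheme.

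Bourrely, Leader, Soffer and Teryaev [7,8] showed that non-negative helicity kernels are sufficient, and proposed using this as a condition on the scheme. Ref. [7] found violations in the NLO $\overline{\rm MS}$ kernels but concluded that the LO terms screen them. Later work tested the bounds numerically [9] or assumed a suitable scheme [10]. Refs. [11–13] study positivity at a given scale through cross sections and renormalization, and Ref. [12] gives a scheme with positive unpolarized NLO coefficient functions. Kolář's ZERO scheme [14] removes the higher-order kernels altogether, but its transformation is so singular at small $x$ that it is numerically usable only for $x\gtrsim0.1$. Most recently, Rainaldi [15] classified the transformations that preserve the sum rules and gave a positivity criterion, which beyond LO must be checked scheme by scheme. We know of no earlier scheme shown to preserve positivity beyond LO while keeping the sum rules and the small-$x$ powers.

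We first show that the problem is real: under NLO $\overline{\rm MS}$ evolution, all three GGR sets violate $|\Delta G|\le G$. We then solve it order by order. Near $x=1$ the unwanted terms are removed by a finite iteration. What remains is outweighed by positive kernels that commute with the LO evolution and leave the sum rules alone. This gives $x$-dependent distributions with prescribed spin fractions that are provably positive at all $Q^2\ge Q_0^2$. The work is analytic, and no fit to data is made.

## II. Theoretical Background

### A. Helicity Distributions

Let $a=\alpha_s/4\pi$, $t=\ln Q^2$ and $da/dt=\beta(a)=-\beta_0a^2-\dots$, with a fixed number of flavors $3\le n_f\le6$. The vector $f$ collects the $4n_f+2$ densities $\frac12(q\pm\Delta q)$, $\frac12(\bar q\pm\Delta\bar q)$ and $G_\pm=\frac12(G\pm\Delta G)$. The positivity constraint is $f\ge0$. Evolution at N$^n$LO means the exact solution of

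$$\frac{df}{dt}=\sum_{k=0}^n a^{k+1}P_k\otimes f. \tag{2.1}$$

The entries of $P_k$ are the combinations $\frac12(P\pm\Delta P)$ of unpolarized and polarized kernels. We write $K(N)=\int_0^1x^{N-1}K(x)\,dx$ and define solutions through these moments. Inequalities between densities hold almost everywhere, hence everywhere for continuous densities.

We seek a scheme with the following properties:

- (a) $f\ge0$ at $Q_0^2$ implies $f\ge0$ at every $Q^2\ge Q_0^2$;
- (b) the total momentum, the valence numbers and the first moments of each $\Delta q$, $\Delta\bar q$ and $\Delta G$ are unchanged by the change of scheme;
- (c) up to logarithms, the new kernels and the transformation grow at small $x$ at most like $1/x$ in the unpolarized singlet sector, and like $x^0$ in all other sectors;
- (d) at large $x$, helicity flip is suppressed as at LO, in accord with the counting rules [16].

From now on "quark" includes antiquarks. A matrix entry is *mixed* if one index is a quark and the other a gluon. Otherwise it is *like*. Let $\Theta$ project on the quark components, and let $\mathbf 1^T=(1,\dots,1)$. The projector $\Pi$ on the unpolarized singlet sector has entries $1/4n_f$ between quarks, $1/2$ between gluons, and zero mixed entries. It is the average over the group generated by flavor permutations, charge conjugation and helicity reversal.

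**Endpoint Behavior**

In the variable $y=\ln(1/x)$, the product $\otimes$ is ordinary convolution and moments are Laplace transforms. Define

$$L=1-\ln x-\ln(1-x),\qquad w_{p,m}=\frac{(1-x)^pL^m}{x},\qquad \mathcal DK=\frac{d}{dy}(yK). \tag{2.2}$$

A smooth function $K$ on $(0,1)$ has *order* $p\ge0$ if, for every $j\ge0$, there are $c,m$ with $|\mathcal D^jK|\le c\,w_{p,m}$. It is *mild* if these bounds hold without the factor $1/x$.

Let $\Lambda_j$ be the distribution with moments $\ln^jN$. It is obtained by differentiating the pair $N^{-s}\leftrightarrow y^{s-1}/\Gamma(s)$ at $s=0$. Thus $\Lambda_0=\delta\equiv\delta(1-x)$, and for $j\ge1$ and $y>0$, $y\Lambda_j$ is a polynomial of degree $j-1$ in $\ln y$. Up to mild functions of order 0, the $\Lambda_j$ span the same space as $\delta$ and the distributions $[\ln^j(1-x)/(1-x)]_+$. We also need, for real $\theta$,

$$h_\theta=\int_0^1 e^{-\theta s}\frac{y^{s-1}}{\Gamma(s)}\,ds,\qquad h_\theta(N)=\frac{1-e^{-\theta}/N}{\ln N+\theta}. \tag{2.3}$$

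A matrix $M=M^{\rm sing}+M^{\rm reg}$ is *admissible* if:

1. it commutes with the symmetry group above, and therefore with $\Pi$;
2. $M^{\rm sing}$ is diagonal, and its entries are finite combinations of the $\Lambda_j$;
3. the entries of $M^{\rm reg}$ have order 0, and those of $(1-\Pi)M^{\rm reg}$ are mild.

By symmetry, $M^{\rm sing}$ has one value for quarks and one for gluons. We call the set of admissible matrices $\mathcal A$. The subset with no singular part and entries of order $p$ is $\mathcal A_p$.

The $\overline{\rm MS}$ kernels $P_0,P_1,P_2$ [17–19] are admissible. They are finite sums of harmonic polylogarithms with rational coefficients, so their endpoint expansions can be differentiated termwise. Their singular terms are multiples of $[1/(1-x)]_+$ and $\delta$, which are diagonal and equal in $P$ and $\Delta P$. Only the unpolarized singlet has $1/x$ terms.

At LO, with $C_i=C_F=4/3$ for quarks and $C_i=C_A=3$ for gluons,

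$$P_0^{\rm sing}={\rm diag}(-4C_i\Lambda_1+B_i\delta),\qquad \mathbf 1^TP_0(2)=0, \tag{2.4}$$

where the $B_i$ are constants. The mixed entries of $\Pi P_0$ are

$$\tfrac12[x^2+(1-x)^2]\ge\tfrac14,\qquad C_F[1+(1-x)^2]/x\ge\tfrac14. \tag{2.5}$$

**Lemma 1.** *$\mathcal A$ is closed under $\otimes$, and $\mathcal A_p\otimes\mathcal A_q\subset\mathcal A_{p+q+1}$. Convolution with $\Lambda_j$ or $h_\theta$ maps $\mathcal A_p$ into itself.*

*Proof.* On moments $\mathcal D$ acts as $-N\,d/dN$, so it obeys the Leibniz rule for $\otimes$. Also $\mathcal D\Lambda_j=-j\Lambda_{j-1}$, and in (2.3) $\mathcal D$ only inserts a factor $s$ under the integral. It therefore suffices to bound undifferentiated convolutions.

For functions of orders $p$ and $q$, the exponential weights multiply to $e^ue^{y-u}=1/x$. The remaining integral over $0<u<y$ gives $y^{p+q+1}$ times logarithms for $y\le1$, and at most a power of $y$ for $y\ge1$.

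For $\tau=\Lambda_j$ or $h_\theta$, write

$$\tau\otimes K=K(y)\int_0^{y/2}\!\tau+\int_0^{y/2}\!\tau(u)[K(y-u)-K(y)]\,du+\int_{y/2}^y\!\tau(u)K(y-u)\,du .$$

The first integral is the primitive of the distribution $\tau$. This primitive and $y\tau(y)$ are both bounded by a constant times a power of $L$. In the second term use the mean value theorem and $|dK/dy|\le(|\mathcal DK|+|K|)/y$. If $K$ has order $p$, each term is then $O(w_{p,m})$ for some $m$.

No factor $1/x$ appears if the functions convolved are mild. Since $(1-\Pi)(M\otimes M')=(1-\Pi)M\otimes(1-\Pi)M'$, condition 3 is preserved. ∎

**Positivity Constraint**

Write $M\succeq0$ if all entries of $M$ are non-negative on $0<x<1$. No condition is placed on the $\delta$ terms. The LO helicity kernels satisfy $P_0\succeq0$ [17]. The following criterion is that of Ref. [7]. We include a proof that covers the higher plus distributions.

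**Lemma 2.** *Let $M(t)$ be a finite combination of admissible matrices $\succeq0$ with continuous non-negative coefficients. Then the forward solution operator of $df/dt=M\otimes f$ is a matrix of non-negative measures.*

*Proof.* Delete the part $y<\epsilon$ of each diagonal entry, and restore its $N=2$ moment with a multiple of $\delta$. Call the result $M^\epsilon$. On a bounded interval of $t$, the matrix $M^\epsilon+c\,\delta I$ consists of non-negative measures if $c$ is large. Every term of its time-ordered exponential is then non-negative. The solution operator of $M^\epsilon$ differs from this exponential only by the factor $e^{-c(t-t_0)}$.

For real $N>1$,

$$M_{ii}(N)-M_{ii}^\epsilon(N)=\int_0^\epsilon(e^{-Ny}-e^{-2y})M_{ii}\,dy\longrightarrow0 .$$

Hence the moments of the solution operators converge for every $N>1$. A finite pointwise limit of Laplace transforms of non-negative measures is again such a transform [20]. ∎

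### B. Factorization

Changes of scheme are, as usual, formal power series in $a$. For $U\in\mathcal A$, the change $f\to e^{-a^kU}\otimes f$ transforms the full kernel as

$$P\to e^{-a^kU}\otimes P\otimes e^{a^kU}-ka^{k-1}\beta(a)\,U. \tag{2.6}$$

It leaves $P_0,\dots,P_{k-1}$ unchanged, and by Lemma 1 it preserves admissibility. Its first effect is

$$P_k\to P_k+\mathcal M_k(U),\qquad \mathcal M_k(U)=bU+[P_0,U],\qquad b=k\beta_0>0. \tag{2.7}$$

We call $U$ *neutral* if

$$\mathbf 1^TU(2)=0,\qquad [(1-\Pi)U](1)=0. \tag{2.8}$$

The second of these moments exists by mildness. Every positive power of a neutral $U$ is neutral. The transformation therefore preserves the total momentum and the first moment of $(1-\Pi)f$, together with the equations that evolve them. The vector $(1-\Pi)f$ determines every valence and every polarized distribution, so neutrality implies (b).

### C. The Polarized Gluon in $\overline{\rm MS}$

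The LO difference $P_{gq}-\Delta P_{gq}$ is $O((1-x)^2)$. At NLO, Moch, Vermaseren and Vogt [19] pointed out that

$$P^{(1)}_{gq}-\Delta P^{(1)}_{gq}=8C_F(C_A-C_F)\ln(1-x)+O(1). \tag{2.9}$$

However small the coupling, the LO term cannot screen this as $x\to1$. The effect survives in the evolved distributions.

**Proposition 1.** *Let $u(N)$ be the sum of the moments of the positive-helicity quark densities at $Q_0^2$. Suppose that, for real $N\to\infty$, $u>0$ and the input moments are:*

- *$O(u)$ for positive-helicity quarks;*
- *$O(N^{-\epsilon}u)$ for negative-helicity quarks, with $\epsilon>0$;*
- *$O(N^{\gamma-1}u)$ for gluons, with $0\le\gamma<1$.*

*Then NLO $\overline{\rm MS}$ evolution violates $\Delta G\le G$ at every scale for which $\frac5{3\pi}\int_{t_0}^t\alpha_s\,dt'>\gamma$.*

*Proof.* The kernel has moments ${\rm diag}(-A_i\ln N+\tilde B_i)+O(\ln^2N/N)$, where $\tilde B_i$ is independent of $N$ and

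$$A_i=4C_ia(1+\kappa a),\qquad \kappa=C_A\left(\tfrac{67}9-\tfrac{\pi^2}3\right)-\tfrac{10}9n_f>0$$

[17,18]. Divide all moments by $u(N)\exp\int(-A_q\ln N+\tilde B_q)\,dt$ and call the result $\varphi$. Then

$$\dot\varphi=-D(1-\Theta)\varphi+O(\ln^2N/N)\,\varphi,\qquad D=(A_g-A_q)\ln N+O(1)>0 .$$

By Gronwall's inequality, $\varphi$ is bounded on $[t_0,t]$ uniformly in large $N$. The quark components therefore stay within $O(\ln^2N/N)$ of their initial values, and the gluon components are $O(N^{\gamma-1}+\ln^2N/N)$.

In the equation for $G_-$, the regular kernels acting on gluons and negative-helicity quarks thus contribute $o(1/N)$. The positive-helicity quark components sum to $1+o(1)$ and enter through $\frac12(P_{gq}-\Delta P_{gq})$. By (2.9),

$$\dot\varphi_{G_-}=-D\varphi_{G_-}-4a^2C_F(C_A-C_F)\frac{\ln N}{N}\,[1+o(1)] .$$

Integrating, and using $D=O(\ln N)$ in the source term, gives

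$$\varphi_{G_-}(t)\le c\,N^{\gamma-1-\zeta}-\frac{c'}N,\qquad \zeta=\int_{t_0}^t(A_g-A_q)\,dt'\ge\frac5{3\pi}\int_{t_0}^t\alpha_s\,dt',$$

with $c'>0$. If $\zeta>\gamma$, the high moments of $G_-$ are negative, so $G_-$ is negative on a set of positive measure. ∎

In the CTEQ-based GGR inputs, the positive-helicity $u$ density behaves as $(1-x)^{3.689}$. All negative-helicity quark densities are $O((1-x)^{4.247})$, and the gluon densities are $O((1-x)^{4.673})$ in all three gluon models. Thus $\epsilon=0.558$ and $\gamma=0.016$. If the polarized and unpolarized inputs are evolved from a common scale with the NLO $\overline{\rm MS}$ kernels, each set violates the bound at some $x$ once $\int\alpha_s\,dt>0.031$.

## III. Construction of the Schemes

Throughout this section $k\ge1$ is fixed and $b=k\beta_0$.

### A. Large $x$

An exact inversion of $\mathcal M_k$ in moment space, as in the ZERO scheme, introduces poles in $N$. We invert it only up to a finite power of $1-x$, using the pole-free kernel (2.3).

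**Lemma 3.** *For $T\in\mathcal A$ and any integer $r\ge0$, there is a neutral $U\in\mathcal A$ such that $T+\mathcal M_k(U)$ is a diagonal multiple of $\delta$ plus an element of $\mathcal A_r$. If $T^{\rm sing}$ contains only $\delta$ terms, then $U\in\mathcal A_0$.*

*Proof.* Let $T^\Lambda$ consist of the terms $\Lambda_j$, $j\ge1$, of $T^{\rm sing}$, and begin with $U=-T^\Lambda/b$. Singular parts commute, so $[P_0,U]\in\mathcal A_0$. Apart from $\delta$ terms, the remainder $T+\mathcal M_k(U)$ then lies in $\mathcal A_0$.

Suppose the remainder is $R\in\mathcal A_p$. For $W\in\mathcal A_p$, Eq. (2.4) gives, in moment space,

$$\mathcal M_k(W)_{ij}=(d_{ij}\ln N+b+B_i-B_j)\,W_{ij}+[P_0^{\rm reg},W]_{ij},\qquad d_{ij}=4(C_j-C_i). \tag{3.1}$$

The commutator lies in $\mathcal A_{p+1}$. For like entries the factor multiplying $W_{ij}$ is just $b$, and for mixed entries $d_{ij}\neq0$. Put $\theta_{ij}=(b+B_i-B_j)/d_{ij}$ and choose

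$$W_{ij}=-\frac{R_{ij}}b\quad\text{(like)},\qquad W_{ij}=-\frac{h_{\theta_{ij}}\otimes R_{ij}}{d_{ij}}\quad\text{(mixed)}. \tag{3.2}$$

Each of the four quark and gluon blocks of $R$ is convolved with a single scalar kernel, so $W\in\mathcal A_p$. By (2.3), $R+\mathcal M_k(W)$ consists of the commutator and the mixed entries $e^{-\theta_{ij}}R_{ij}(N)/N$. Since $1/N$ is the moment of the constant function, this sum lies in $\mathcal A_{p+1}$. Add $W$ to $U$ and repeat until the remainder is in $\mathcal A_r$.

Finally, let $\phi_1$ and $\phi_2$ be the multiples of $(1-x)^r$ with moments $\phi_1(1)=\phi_2(2)=1$. Subtract

$$[(1-\Pi)U](1)\,\phi_1+\Pi U(2)\,\phi_2$$

from $U$. The result is neutral, because $\mathbf 1^T\Pi=\mathbf 1^T$. The subtracted matrix and its image under $\mathcal M_k$ both lie in $\mathcal A_r$. ∎

### B. Intermediate and Small $x$

The remainder is controlled by two matrices,

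$$E_{r,m}=P_0\otimes\Pi\,w_{r,m},\qquad H_{r,m}[\chi]=\Pi\,w_{r,m}+\sigma[\chi]_+\,I. \tag{3.3}$$

Here $\chi$ is either $(1-x)^r$ or $\chi_m=[1-\ln(1-x)]^m/(1-x)$. The distribution $[\chi]_+$ has moments $\int_0^1(x^{N-1}-1)\chi\,dx$, and

$$\sigma=\frac{\int_0^1x\,w_{r,m}\,dx}{\int_0^1(1-x)\chi\,dx}>0. \tag{3.4}$$

The first term of $H$ adds unpolarized partons. The second takes back the same momentum without changing any first moment.

**Lemma 4.** *$E_{r,m}$ and $H_{r,m}[\chi]$ are admissible and neutral, and $\mathcal M_k$ multiplies each of them by $b$. Moreover, on $0<x<1$:*

1. *$E_{r,m}\in\mathcal A_r$, and its mixed entries are at least $c\,w_{r+1,m}$ for some $c>0$.*
2. *The mixed entries of $H_{r,m}[\chi]$ vanish, and its like entries are at least $w_{r,m}/4n_f+\sigma\chi\,\delta_{ij}$.*

*Proof.* We have $\Pi w_{r,m}\in\mathcal A_r$, so admissibility and $E\in\mathcal A_r$ follow from Lemma 1. Scalar kernels and $\Pi$ commute with $P_0$, so the commutator in (2.7) vanishes.

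The matrix $E$ is neutral because $(1-\Pi)E=0$ and $\mathbf 1^TP_0(2)=0$. The matrix $H$ is neutral because $[\chi]_+$ has zero first moment and (3.4) cancels the second moments. Statement 2 is read off from (3.3).

By (2.5), the mixed entries of $E$ are at least $\frac14\int_0^yw_{r,m}\,du$. Restrict this integral to $y-\frac12\min(y,1)\le u\le y$. The interval has length at least $(1-x)/2$. On it, each of the factors $1/x$, $1-x$ and $L$ is at least half its value at $y$. This proves statement 1. ∎

**Lemma 5.** *For $R\in\mathcal A_{r+1}$ there are integers $m,m'$ and constants $\nu,\mu\ge0$ such that*

$$U=\nu E_{r,m}+\mu H_{r,m'}[(1-x)^r]$$

*satisfies $R+\mathcal M_k(U)\succeq0$. Apart from a multiple of $\delta I$, both $U$ and $R+\mathcal M_k(U)$ lie in $\mathcal A_r$.*

*Proof.* Choose $m$ so that every entry of $R$ is $O(w_{r+1,m})$. By Lemma 4, the mixed entries of $R+b\nu E_{r,m}$ are non-negative for large $\nu$. Fix such a $\nu$.

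The like entries of this matrix have order $r$, so they are $O(w_{r,m'})$ for some $m'$. Adding $b\mu H_{r,m'}$ with large $\mu$ makes them non-negative and does not change the mixed entries. The last assertion follows from $[(1-x)^r]_+=(1-x)^r-\delta/(r+1)$. ∎

### C. Coefficient Functions

The transformation (2.6) also adds $\Theta U$ to the order-$a^k$ coefficient functions of deep-inelastic scattering. If property (d) is given up, one $U$ can repair both them and the kernels.

**Lemma 6.** *Let $T,Y\in\mathcal A$ with $Y=\Theta Y$. There is a neutral $U\in\mathcal A$ with $T+\mathcal M_k(U)\succeq0$ and $Y+\Theta U\succeq0$.*

*Proof.* Put $\ell=\ln(1/y)$. Choose $m\ge1$ so that the mixed entries of $T$ and $Y$ are $O(\ell^{m-1})$ as $x\to1$. Let $v$ be the function with moments $(N-2)\ln^mN/N^2$. It has order 0 by Lemma 1. Differentiating the pair $N^{-1-s}\leftrightarrow y^s/\Gamma(1+s)$ shows that, as $x\to1$,

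$$v=\ell^m+O(\ell^{m-1}),\qquad \Lambda_1\otimes v=\ell^{m+1}+O(\ell^m).$$

Let $V$ have vanishing like entries, mixed entries $+v$ in the quark rows, and mixed entries $-v$ in the gluon rows. Then $(1-\Pi)V=0$ and $V(2)=0$, so $V$ is admissible and neutral.

The signs in $V$ are those of $d_{ij}$. By (3.1), every mixed entry of $\mathcal M_k(V)$ is therefore $4(C_A-C_F)\ell^{m+1}+O(\ell^m)$. It follows that the mixed entries of both $T+\mathcal M_k(V)$ and $Y+\Theta V$ are non-negative on some interval $[x_0,1)$.

On $(0,x_0]$ these entries are $O(w_{1,m'})$ for some $m'$. Adding $\nu E_{0,m'}$ to $V$, with large $\nu$, makes them non-negative on all of $(0,1)$. The like entries of both resulting matrices are $O(w_{0,m''}+\chi_{m''}\delta_{ij})$ for some $m''$. By Lemma 4,

$$U=V+\nu E_{0,m'}+\mu H_{0,m''}[\chi_{m''}] \tag{3.5}$$

has both required properties for large $\mu$. ∎

## IV. Results and Discussion

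### A. Results for the Polarized Distributions

**Theorem 1.** *Let $P_1,\dots,P_n$ be admissible, as they are in $\overline{\rm MS}$ for $n\le2$. Fix an integer $r\ge4$ and numbers $\kappa_1,\dots,\kappa_n\ge0$. Then there are neutral $U_k\in\mathcal A$ such that, in the scheme*

$$f'=e^{-a^nU_n}\otimes\cdots\otimes e^{-aU_1}\otimes f, \tag{4.1}$$

*the kernels for $1\le k\le n$ are*

$$P_k'=\kappa_kP_0+D_k\,\delta+R_k,\qquad R_k\in\mathcal A_r,\quad R_k\succeq0, \tag{4.2}$$

*with constant diagonal matrices $D_k$. Evolution truncated at any order up to $n$ has properties (a)–(d), for any continuous positive coupling. If each $P_k-\kappa_kP_0$ is free of plus distributions, so is each $U_k$.*

*Proof.* Suppose the orders below $k$ have been treated, and let $P_k$ denote the current kernel, which is admissible. Apply Lemma 3 to $T=P_k-\kappa_kP_0$, with $r+1$ in place of $r$. Apply Lemma 5 to the remainder. The sum of the two matrices obtained is a neutral $U_k$, and by (2.7) it gives (4.2). Later steps do not change this order.

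Since $P_0\succeq0$, each $P_k'\succeq0$, and Lemma 2 gives (a). Neutrality gives (b), and admissibility gives (c). The LO helicity-flip kernels that are not identically zero behave as $(1-x)^2$ or $(1-x)^3$. The $R_k$ vanish faster, which gives (d).

For the last assertion, note that commutators in $\mathcal A$ have no singular part. By (2.6), a $U_k$ without plus distributions therefore leaves the plus distributions of all higher orders unchanged. Lemmas 3 and 5 then produce a $U_{k+1}$ without them. ∎

If the starting kernels are admissible at all orders, the recursion never stops, and a single scheme serves for every truncation.

Through NNLO there is a natural choice of $\kappa_k$. The coefficients of $[1/(1-x)]_+$ are positive for $n_f\le6$ and proportional to $C_i$ [18]. Taking $\kappa_k$ to be their ratios to the LO coefficient retains the $\overline{\rm MS}$ cusp anomalous dimension. The transformation then contains only $\delta$ terms and ordinary functions. At NLO, the coupling $a+\kappa_1a^2$ that multiplies $P_0$ is the one of Ref. [21].

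We can now meet the first-moment and positivity requirements of GGR at all higher scales. The input is a bounded function times the unpolarized density, as in Refs. [2,6].

**Corollary 1.** *Work in a scheme of Theorem 1. For each quark, antiquark and gluon, choose an unpolarized input $q\ge0$ with finite momentum, a shape function $\rho$ with $\int q\min(|\rho|,1)\,dx<\infty$, and a spin fraction $\Gamma$ with $|\Gamma|<\int q\,dx\le\infty$. There is exactly one $\lambda$ for which*

$$\Delta q(x,Q_0^2)=q(x,Q_0^2)\tanh[\rho(x)+\lambda x] \tag{4.3}$$

*has first moment $\Gamma$. The evolved distributions obey $|\Delta q|\le q$ for all $x$ and all $Q^2\ge Q_0^2$. Their polarized first moments obey the same evolution equations as in the starting scheme.*

*Proof.* The first moment exists because $|\tanh(\rho+\lambda x)|\le\min(|\rho|,1)+|\lambda|x$. It is continuous and strictly increasing in $\lambda$. By monotone convergence it tends to $\pm\int q\,dx$ as $\lambda\to\pm\infty$. The input obeys the bound, so Theorem 1 applies. ∎

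Apart from its endpoints, this range of $\Gamma$ is the whole range that positivity allows.

**Structure Functions**

For photon exchange at leading twist,

$$F_1\pm g_1=\sum_{i\in\pm}e_i^2\,(\mathcal C\otimes f)_i,\qquad \mathcal C=\Theta+\sum_{k\ge1}a^k\mathcal C_k,\quad \mathcal C_k=\Theta\,\mathcal C_k. \tag{4.4}$$

The sum runs over quarks of helicity $\pm$, with charges $e_i$. The matrix $\mathcal C$ is assembled from the non-singlet, pure-singlet and gluon coefficient functions in the same way as the quark rows of $P$. The known $\mathcal C_1$ and $\mathcal C_2$ [22] are admissible: they are polylogarithmic, their singular terms are diagonal and common to $F_1$ and $g_1$, and only the unpolarized singlet has $1/x$ terms.

**Theorem 2.** *Let $P_k$ and $\mathcal C_k$ be admissible for $k\le n$, as they are in $\overline{\rm MS}$ for $n\le2$. There is a scheme of the form (4.1), with properties (a)–(c), in which $P_k'\succeq0$ for all $k\le n$ and*

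$$\mathcal C'=\Theta\exp\Big(\sum_{k=1}^na^kX_k\Big)+O(a^{n+1}),\qquad X_k\in\mathcal A,\quad X_k\succeq0. \tag{4.5}$$

*With the coefficient functions in this exponential form, any input $f'\ge0$ gives $|g_1|\le F_1$ at N$^n$LO, for all $x$ and all $Q^2\ge Q_0^2$.*

*Proof.* Suppose that after $k-1$ steps

$$\mathcal C=\Theta\exp\Big(\sum_{j<k}a^jX_j\Big)+a^kY+O(a^{k+1}).$$

Then $Y=\Theta Y$, and $Y$ is admissible by Lemma 1. Take $U_k$ from Lemma 6, with $T$ the current $P_k$. The new coefficient matrix is $\mathcal C\otimes e^{a^kU_k}$, in which $Y$ is replaced by $X_k=Y+\Theta U_k\succeq0$. Moving $a^kX_k$ into the exponent changes only higher orders. This completes the induction.

By Lemma 2, both the evolution operator and the exponential in (4.5) are matrices of non-negative measures. Hence $F_1\pm g_1\ge0$. Properties (b) and (c) follow as in Theorem 1. ∎

**Transversity**

**Corollary 2.** *Suppose that through order $n$ the transversity kernels $\Delta_TP$ have the same singular part as the quark kernels and a mild regular part, as holds at NLO [23]. Then the scheme of Theorem 1 can be chosen to preserve also the Soffer bound $2|\Delta_Tq|\le q+\Delta q$ [24], with unchanged tensor charges.*

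*Proof.* Split each quark index $i$ into $(i,\tau)$, $\tau=\pm1$. Assign the densities $\frac12(f_i+\tau\Delta_Tq)$ for positive helicity, as in Ref. [8], and $\frac12f_i$ for negative helicity. These evolve with the following entries:

- $\frac12(P_{ij}+\tau\tau'\Delta_TP_{ij})$ between quarks, where $\Delta_TP$ connects equal helicities only;
- $\frac12P_{ij}$ from a gluon to a quark;
- $P_{ij}$ into a gluon.

Add $\tau\to-\tau$ to the symmetry group. The enlarged kernels are then admissible and satisfy (2.4). The LO kernel is $\succeq0$, because $0\le\Delta_TP_{qq}=P_{qq}-2C_F(1-x)$ for $x<1$. Section III and Theorem 1 now apply with $4n_f$ replaced by $8n_f$, and with $\frac14$ replaced by $\frac18$ in (2.5). ∎

**Physics Implications**

1. In the schemes of Theorem 1, a global analysis needs to impose positivity at its lowest scale only. Proposition 1 shows that this is false in $\overline{\rm MS}$ at NLO, contrary to the expectation of Refs. [6,7].

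2. The evolution operator is non-negative and conserves momentum. NLO and NNLO evolution of the densities $xf_i$ is therefore a Markov process, just as at LO.

3. The modified scheme of Ref. [19] restores the large-$x$ suppression of helicity flip through NNLO. Theorem 1 does so at every admissible order, and also fixes the sign of every kernel at every $x$.

4. The treatment of the axial anomaly remains a free choice. One may start from any admissible scheme, such as the Adler–Bardeen scheme [25], and its spin fractions are retained.

### B. Small-$x$ Behavior

The moments of $U_k$ and $P_k'$ are analytic for ${\rm Re}\,N>1$. In the polarized and non-singlet sectors they are analytic for ${\rm Re}\,N>0$. These are the same half-planes as in $\overline{\rm MS}$, so no new power of $1/x$ is generated.

This is where the construction differs from the ZERO scheme. Solving the equation $P_k+\mathcal M_k(U)=0$ requires division by $k\beta_0\pm(\lambda_+-\lambda_-)$, where $\lambda_\pm(N)$ are the LO singlet eigenvalues, and these denominators can vanish. The inequality $P_k+\mathcal M_k(U)\succeq0$ needs no such division. The price is that the powers of $\ln x$ may be higher than in $\overline{\rm MS}$.

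## V. Concluding Remarks

Positivity of polarized parton distributions can be made an exact property of evolution beyond leading order. It is compatible with the sum rules, with the $\overline{\rm MS}$ spin fractions and with the usual endpoint powers. The proof is complete at NLO and NNLO. At higher orders it needs only the endpoint structure of the kernels, and not their explicit form.

The result has four limitations:

- The number of flavors is fixed. We have not treated matching at heavy-quark thresholds.
- The constants $\nu$ and $\mu$ are finite suprema of explicit ratios, but we have not evaluated or minimized them. We make no claim about the numerical size of the neglected higher orders.
- The scheme of Theorem 2 has additional logarithms at $x\to1$ and does not have property (d).
- Positivity of the input is a hypothesis, as it is for GGR. It depends on the scheme and may fail for the true distributions at low scales [13].

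The natural next step is to minimize the constants at NLO and fit the form (4.3) to data in the resulting scheme.
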